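\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Main Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\slz}{\SL(2,\ZZ)}
\newcommand{\pslz}{\operatorname{PSL}(2,\ZZ)}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\jG}{j_{\bG}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

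\title[Ambi-typical strata]{Moduli of elliptic $K3$ surfaces: a short classification of the ambi-typical strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of elliptic $K3$ surfaces with a section is stratified by the
monodromy group and also by the root lattice of the fibration. Hulek and L\"onne
showed that the two stratifications share exactly $50$ strata of positive
dimension. We give a short proof of their theorem. A single Weierstra{\ss} normal
form yields all common strata below the open one, and the count becomes an
enumeration of plane graphs with at most six vertices, which is carried out by hand.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Two basic discrete invariants of an elliptic $K3$ surface with a section are its
monodromy group $\Gamma\subset\slz$ and the root lattice $R$ of its reducible
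fibres. Each of them stratifies the moduli space $\calF'$ of non-isotrivial
fibrations. The monodromy strata were defined, and shown to be rational, by
Bogomolov, Petrov and Tschinkel \cite{BPT}. The root lattice strata were
classified with the help of a computer by Shimada \cite{Shi1,Shi2}. Hulek and
L\"onne call a stratum \emph{ambi-typical} if, up to closure, it belongs to both
stratifications. They proved the following result \cite{HL}.

\begin{teo*}[Hulek--L\"onne]
The space $\calF'$ contains precisely $50$ ambi-typical strata of positive
dimension. Their invariants are those of Table~\ref{tab:list}.
\end{teo*}

The proof in \cite{HL}, the only one we know of, restricts the monodromy by a
factorisation theorem for branched covers, obtained with Hurwitz moves. It then
goes through $33$ solutions of the Euler number formula and treats five groups of
small index individually, with explicit equations. It draws on the
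classifications of Cummins--Pauli, Oguiso--Shioda and Beauville, and for index
$9$ and $18$ on the lists of Shimada.

The purpose of this paper is to give a proof which needs none of these steps or
lists. It rests on three observations. If $-\id\in\Gamma$, then the image of
$\Gamma$ in $\pslz$ is generated by parabolic elements, and this leaves at most
one elliptic point of each order. If $-\id\notin\Gamma$, then the elliptic
modular surface of $\Gamma$ is rational, since the $2$-form of a $K3$ surface has
no zeros. Finally, for all proper subgroups which remain, the Weierstra{\ss} data
have one and the same normal form, and a single formula \eqref{eq:key} gives the
fibre types. The coefficients of the normal form never have to be computed.

Several ingredients come from earlier work. The factorisation of the
$j$-invariant through a modular curve is the method of \cite{BT,BPT}, and
Lemma~\ref{lem:count} is the easy half of a dimension formula of Kloosterman
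\cite{Kl}. From \cite[Sections 5 and 9]{HL} we take the use of this formula to
exclude fibres of type $II,III,IV$, and two deformations: moving a $*$-fibre,
and producing a fibre of type $II$ in index $4$. Proofs of the lemma and of these
steps are included. The plane graphs in Section~\ref{sec:groups} are known as
well. They were counted by Sebbar and Besrour \cite{SB}, and are drawn by L\"onne
and Penegini \cite{LP}, who classify all monodromy groups of elliptic $K3$
surfaces by such graphs. We derive the part of the list that we need.

The paper is organised as follows. Sections~\ref{sec:fib} and~\ref{sec:strata}
state the standard facts which we use, and Section~\ref{sec:main} gives the
classification in a structural form. In Section~\ref{sec:restr} we restrict the
singular fibres and the monodromy. Section~\ref{sec:weier} constructs the
strata, and Section~\ref{sec:class} shows that there are no others. In
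Section~\ref{sec:groups} we count them and compute their invariants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic fibrations and modular curves}\label{sec:fib}

All elliptic fibrations are defined over $\CC$, have base $\PP^1$ and a section,
and are not isotrivial. General references are \cite{Mi89} and
\cite[Chapter V]{BHPV}.

\subsection*{Weierstra{\ss} data}
An elliptic $K3$ surface $\calE$ has an equation $y^2=x^3-3fx+2g$, with binary
forms $f,g$ of degrees $8,12$, such that $j=f^3/(f^3-g^2)$ is not constant and
\[
\mu_t:=\min(3\ord_t f,\,2\ord_t g)<12\qquad\text{for all }t\in\PP^1 .
\]
The group $\GL(2,\CC)$ acts on these pairs with finite stabilisers. The
geometric quotient $\calF'$ is irreducible of dimension $18$, see \cite{Mi81}.
The fibre over $t$ is given by
\[
\begin{array}{c|cccc|cccc}
\mu_t&0&2&3&4&6&8&9&10\\ \hline
\text{type}&I_m&II&III&IV&I_m^*&IV^*&III^*&II^*
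\end{array}
\]
where $m\ge0$ is the pole order of $j$ at $t$. Fibres with $\mu_t>0$ are
\emph{additive}, and those with $\mu_t\ge6$ are \emph{$*$-fibres}. Cancelling
common factors in $j$, respectively adding up Euler numbers, gives
\begin{align}
24&=\deg j+\textstyle\sum_t\mu_t,\label{eq:euler}\\
24-\rank R&=\#\{\text{fibres }I_m,\ m>0\}+2\,\#\{\text{additive fibres}\}.\label{eq:rank}
\end{align}
Here $R$ is the lattice spanned by the fibre components disjoint from the
section. A fibre $I_m$ with $m\ge2$ contributes $A_{m-1}$ to it, and $I_m^*$
contributes $D_{m+4}$.

Two pairs with the same $j$ differ by a \emph{twist} $(f,g)\mapsto(w^2f,w^3g)$
with $w$ rational, and this adds $6\ord_tw$ to $\mu_t$. Hence a fibration is
determined by $j$ and the positions of its $*$-fibres. It is enough to know these
positions over an affine line.

\subsection*{Monodromy}
Let $\bG\subset\pslz$ have finite index $n$, and let $\jG\colon X\to\PP^1$ be the
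natural map of degree $n$ from its compact modular curve. Put
$\Sigma=\jG^{-1}\{0,1,\infty\}$, and call the points outside $\Sigma$
\emph{ordinary}. The map $\jG$ is unramified at ordinary points. It has
multiplicity $3$ over $0$ and $2$ over $1$, except at the $e_3$ and $e_2$
\emph{elliptic points} of order $3$ and $2$, where it is unramified. Its poles
are the $c$ \emph{cusps}, and their orders are the \emph{widths}. If $X$ has
genus zero, then
\begin{equation}\label{eq:genus}
n=6(c-2)+3e_2+4e_3 .
\end{equation}
In this case $\bG$ has \emph{standard generators}, one for each cusp and each
elliptic point. The defining relations say that their product is $1$ and that
each elliptic generator has the order of its point.

The monodromy group $\Gamma\subset\slz$ of a fibration is defined up to conjugacy
and has finite index. Its image $\bG$ in $\pslz$ is the \emph{modular monodromy
group}. The local monodromies at $I_m$ and $I_m^*$ are conjugate to
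$\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ and its negative, and
that at $IV^*$ has order $3$. We use three classical facts, see
\cite{BHPV,BT,Shio}.
\begin{itemize}
\item[(F1)] If $\bG$ is the modular monodromy group, then $j=\jG\circ\varphi$ for
some $\varphi\colon\PP^1\to X$, so $X$ has genus zero. Conversely, if $j$ has such
a factorisation for some group $\bG$, then the modular monodromy representation
is $\varphi_*$ followed by the natural surjection
$\pi_1(X\setminus\Sigma)\to\bG$.
\item[(F2)] If $-\id\notin\Gamma$, then every fibration with monodromy group
$\Gamma$ is birational to a pull-back of the \emph{elliptic modular surface}
$Y_\Gamma\to X$. This surface has $j$-invariant $\jG$. Its singular fibres are
$I_m$ or $I_m^*$ over each cusp of width $m$, and $IV^*$ over each elliptic point.
\item[(F3)] The torsion subgroup of the Mordell--Weil group is the group of
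$\Gamma$-invariants in $(\QQ/\ZZ)^2$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The two stratifications}\label{sec:strata}

The \emph{monodromy strata} are the irreducible components of the loci in
$\calF'$ where the conjugacy class of $\Gamma$ is constant. They are locally
closed and finite in number \cite[Lemma 3.1]{BPT}. The monodromy is
semicontinuous: the group of any surface near $\calE$ contains a conjugate of the
group of $\calE$.

The \emph{Shimada strata} are the connected components of the loci where $R$ and
the Mordell--Weil torsion are constant. By the theory of periods of $K3$ surfaces
they are locally closed, finite in number, and irreducible of dimension
$18-\rank R$, see \cite{Shi2}. We need nothing else about them.

\begin{dfn}[\cite{HL}]
An \emph{ambi-typical stratum} is a subset of $\calF'$ of positive dimension
which is both the closure of a monodromy stratum and the closure of a Shimada
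stratum.
\end{dfn}

Let $\calA\subset\calF'$ be irreducible and closed. On a dense open subset, the
group $\Gamma$, the singular fibres and the ramification type of $j$ are constant.
By the invariants of $\calA$ we mean these generic ones. The facts above give two
criteria.
\begin{itemize}
\item[(S)] $\calA$ is the closure of a Shimada stratum if and only if
$\dim\calA=18-\rank R$.
\item[(M)] $\calA$ is the closure of a monodromy stratum if and only if no
strictly larger irreducible closed set has the same monodromy group.
\end{itemize}

\begin{lem}\label{lem:def}
Let $\calE$ be generic in an ambi-typical stratum $\calA$ with $-\id\in\Gamma$.
Let $\calE_\varepsilon$ be a deformation of $\calE$ all of whose $j$-invariants
factor through $\jG$. Then $\calE_\varepsilon$ has the same types of singular
fibres as $\calE$ for small $\varepsilon$.
\end{lem}

\begin{proof}
The group of $\calE_\varepsilon$ is conjugate into $\Gamma$ by (F1), and it
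contains a conjugate of $\Gamma$ by semicontinuity. Since the index is finite, it
is conjugate to $\Gamma$. Being generic, $\calE$ lies in the closure of no other
monodromy stratum with this group. So $\calE_\varepsilon$ is again a generic
member of $\calA$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification theorem}\label{sec:main}

The irreducible space $\calF'$ is itself ambi-typical, with $R=0$. The other
strata will be indexed by the following objects.

\begin{dfn}
A \emph{datum} $D$ consists of one of the types in Table~\ref{tab:types}, a
conjugacy class of genus zero subgroups $\bG\subset\pslz$ of the index $n$ given
there, and a point $\infty\in X$ of the kind given there, such that
$X\setminus\{\infty\}$ contains no elliptic point. A cusp $\infty$ is taken up to
deck transformations of $\jG$. An ordinary point $\infty$ is only auxiliary, and
we fix one for each group.
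\end{dfn}

\begin{table}[htb]
\[
\begin{array}{c|c|l|c|cccc|c|c|c}
\text{type}&n&\text{the point }\infty&c&p&k&\ell&r&\dim&-\id\in\Gamma&\text{number}\\ \hline
\text{i}   &3 &\text{elliptic of order }2&2&2&1&4&0&10&\text{yes}&1\\
\text{ii}  &6 &\text{ordinary}           &3&1&1&4&0&6 &\text{yes}&2\\ \hline
\text{iii} &4 &\text{elliptic of order }3&2&3&2&2&0&6 &\text{no} &1\\
\text{iv}  &6 &\text{cusp}               &3&2&2&2&0&4 &\text{no} &3\\
\text{v}   &12&\text{ordinary}           &4&1&2&2&0&2 &\text{no} &6\\ \hline
\text{vi}  &12&\text{ordinary}           &4&1&2&1&2&2 &\text{yes}&6\\
\text{vii} &9 &\text{elliptic of order }2&3&2&3&1&1&2 &\text{yes}&4\\
\text{viii}&18&\text{ordinary}           &5&1&3&1&1&1 &\text{yes}&26
\end{array}
\]
\caption{Types of data. In every row $np=6k$ and $r+k\ell=4$.}\label{tab:types}
\end{table}

The column $c$ follows from \eqref{eq:genus}. The integers $p,k,\ell,r$ are used
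in Section~\ref{sec:weier} to define a set $\calA_D\subset\calF'$. The last three
columns give the dimension and monodromy of $\calA_D$ and the number of data, and
will be established along the way.

\begin{teo}\label{teo:structure}
The map $D\mapsto\calA_D$ is a bijection from the set of data to the set of
ambi-typical strata other than $\calF'$. The monodromy group of $\calF'$ is $\slz$.
\end{teo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Restrictions on singular fibres and monodromy}\label{sec:restr}

\begin{lem}[cf.\ {\cite[Section 4]{Kl}}]\label{lem:count}
Let $\calA\subset\calF'$ be irreducible and closed. For its generic member, let
$b$ be the number of critical points of $j$ outside $j^{-1}\{0,1,\infty\}$, let
$r$ be the number of fibres $I_0^*$, and let $s$ be the number of fibres
$II,III,IV$. Then
\[
\dim\calA\ \le\ b+r\ \le\ 18-\rank R-s .
\]
\end{lem}

\begin{proof}
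Fix the values of $j$ at the $b$ critical points and at the $r$ fibres. By the
Riemann existence theorem, finitely many $j$ remain up to a change of coordinate.
For each of them the $*$-fibres are confined to a finite set. This proves the
first inequality.

Let $\delta_t=1$ if $j(t)\in\{0,1,\infty\}$ and $\delta_t=0$ otherwise. Let
$\alpha_t,\beta_t\ge0$ be the multiplicities of $t$ as a zero of $j$ and $j-1$.
The Riemann--Hurwitz formula gives $b+2\le\sum\delta_t-\deg j$. By
\eqref{eq:euler} and $1=\frac13+\frac12+\frac16$ this reads
\[
b+6\ \le\ \sum_t\Bigl(\delta_t-\frac{\alpha_t}3-\frac{\beta_t}2+\frac{\mu_t}6\Bigr).
\]
Where $j$ is finite, $\alpha_t\equiv-\mu_t\bmod3$ and $\beta_t\equiv\mu_t\bmod2$.
So a summand is at most $0$ for a smooth fibre, at most $1$ for
$I_m,II,III,IV,I_0^*$, and at most $2$ for the other fibres. By \eqref{eq:rank}
the sum is at most $24-\rank R-s-r$.
\end{proof}

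In the next two propositions $\calE$ is a generic member of an ambi-typical
stratum, $\Gamma$ is its monodromy group and $n$ is the index of $\bG$.

\begin{pro}\label{pro:with}
If $-\id\in\Gamma$, then all singular fibres of $\calE$ are of type $I_m$ or
$I_0^*$. Moreover, either $n=1$, or $n\in\{3,4,6,9,12,18\}$ and $X$ has at most
one elliptic point.
\end{pro}

\begin{proof}
By (S) and Lemma~\ref{lem:count} there are no fibres $II,III,IV$. If a linear form
$\gamma$ vanishes at a $*$-fibre, then $(f,g)=(\gamma^2f_0,\gamma^3g_0)$. Moving
$\gamma$ preserves $j$ and, unless the fibre is $I_0^*$, splits it into two
singular fibres. So Lemma~\ref{lem:def} gives the first claim.

The base is a sphere, so the local monodromies generate $\bG$. Thus $\bG$ is
generated by parabolic elements. Suppose that two elliptic points had the same
order $q$. Send their standard generators to $1$ and $-1$ in $\ZZ/q$, and all
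other standard generators to $0$. This is a non-zero homomorphism which kills all
parabolic elements, a contradiction.

Hence $(e_2,e_3)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$, and \eqref{eq:genus}
gives $n\equiv0,3,4,1\bmod6$ respectively. By \eqref{eq:euler}, $\deg j=24-6r$ is
a common multiple of $n$ and $6$. So $n$ lies in $\{6,12,18,24\}$, $\{3,9\}$,
$\{4\}$, $\{1\}$ respectively. If $n=24$, then $\varphi$ is an isomorphism and
$b=r=0$, so the dimension would be zero by Lemma~\ref{lem:count}.
\end{proof}

\begin{pro}\label{pro:without}
If $-\id\notin\Gamma$, then $n\in\{4,6,12\}$. The additive fibres of $Y_\Gamma$
are, respectively, one $IV^*$, one $I_m^*$ with $m>0$, and none.
\end{pro}

\begin{proof}
There is no fibre $I_0^*$, so $b>0$ by Lemma~\ref{lem:count}. Thus the map
$\varphi$, along which $\calE$ is pulled back from $Y_\Gamma$, ramifies over an
ordinary point. The dominant rational map $\calE\dashrightarrow Y_\Gamma$ is then
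regular and ramified along a smooth fibre. A non-zero holomorphic $2$-form on
$Y_\Gamma$ would pull back to a non-zero holomorphic $2$-form on $\calE$
vanishing on this fibre, which is impossible on a $K3$ surface. So
$p_g(Y_\Gamma)=0$, and $Y_\Gamma$ has Euler number $12(1+p_g)=12$. By (F2) this says
\[
12=n+6\,\#\{\text{fibres }I_m^*\}+8\,\#\{\text{fibres }IV^*\}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A normal form for the Weierstra{\ss} data}\label{sec:weier}

Let $\bG$ have genus zero, index $n$ and at most one elliptic point. Choose a
coordinate $z$ on $X$ such that no elliptic point is finite. Then the numerators
of $\jG$ and $\jG-1$ are a cube and a square, that is,
\[
\jG=\frac{P^3}{P^3-Q^2},\qquad P,Q\in\CC[z]\text{ coprime},\qquad
\max(3\deg P,\,2\deg Q)=n .
\]

\begin{lem}\label{lem:normal}
Let $\calE\in\calF'$ have $j=\jG\circ\varphi$. Then there is a binary quartic $w$ with
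\begin{equation}\label{eq:normal}
f=w^2P(\varphi),\qquad g=w^3Q(\varphi).
\end{equation}
If $\nu_t\ge0$ denotes the pole order of $\varphi$ at $t$, then
\begin{equation}\label{eq:key}
\mu_t=6\ord_tw-n\,\nu_t .
\end{equation}
\end{lem}

\begin{proof}
Since $f^3/g^2=P(\varphi)^3/Q(\varphi)^2$, the homogeneous rational function
$w=gP(\varphi)/(fQ(\varphi))$ of degree $4$ satisfies \eqref{eq:normal}. We have
$\min(3\ord_tP(\varphi),2\ord_tQ(\varphi))=-n\nu_t$, by coprimality if $\nu_t=0$
and by the degrees of $P,Q$ otherwise. This gives \eqref{eq:key}, which in turn
shows that $w$ has no poles.
\end{proof}

Now let $D$ be a datum, and let $z$ have its pole at the point $\infty$ of $D$.
In types iii--v we write $\Gamma_D$ for the monodromy group of the fibration
\[
Y\colon\quad y^2=x^3-3P(z)x+2Q(z)
\]
over $X$. In the other types, $\Gamma_D$ is the pre-image of $\bG$ in $\slz$.
Observe that \eqref{eq:normal} is birational to the pull-back of $Y$ along
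$\varphi$ exactly when $w$ is a square.

\begin{lem}\label{lem:Y}
In types {\rm iii--v} the map $\Gamma_D\to\bG$ is an isomorphism, and $Y$ is the
elliptic modular surface of $\Gamma_D$.
\end{lem}

\begin{proof}
Over the affine line, the singular fibres of $Y$ are fibres $I_m$ at the cusps.
Regarding $P,Q$ as forms of degrees $4,6$ we find $\mu_\infty=12-n$. So the fibre
at $\infty$ is $IV^*$, $I_m^*$ or smooth in the three types. Hence the local
monodromies lift the standard generators of $\bG$ and satisfy the same relations.
This proves the first claim. By (F2), $Y$ is a pull-back of $Y_{\Gamma_D}$, along
a map which must have degree one.
\end{proof}

\begin{dfn}
Put $d=p\ell$. We define $\calA_D$ as the closure of the set of surfaces in
$\calF'$ given by \eqref{eq:normal} with
\begin{equation}\label{eq:family}
w=hu^k,\qquad\varphi=v/u^p,
\end{equation}
where $h,u,v$ are binary forms of degrees $r,\ell,d$.
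\end{dfn}

Since $np=6k$, the resulting $f$ and $g$ are polynomials in $h,u,v$. For generic
$h,u,v$, formula \eqref{eq:key} gives $\mu_t=6$ at the zeros of $h$ and $\mu_t=0$
elsewhere. So $\calA_D$ is non-empty and irreducible. We may add a constant to
$\varphi$, so the generic $\varphi$ is unbranched over $\Sigma\setminus\{\infty\}$.
The generic singular fibres are therefore
\begin{equation}\label{eq:fibres}
\begin{array}{l}
r\text{ fibres }I_0^*,\\
d\text{ fibres }I_m\text{ for each finite cusp of width }m,\\
\text{two fibres }I_{2m}\text{ if $\infty$ is a cusp of width }m\text{ (type iv)}.
\end{array}
\end{equation}

\begin{pro}\label{pro:family}
The set $\calA_D$ is the closure of a Shimada stratum. Its dimension is
$r+\ell+d-2$ and its monodromy group is $\Gamma_D$.
\end{pro}

\begin{proof}
The pair $(f,g)$ determines $\varphi$ up to finitely many choices, and then $w$.
Generically these determine $(h,u,v)$ up to the scaling
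$(\lambda^{-k}h,\lambda u,\lambda^pv)$. The family is invariant under
$\GL(2,\CC)$, so $\dim\calA_D=(r+\ell+d+3)-1-4$. By \eqref{eq:rank} and
\eqref{eq:fibres}, $18-\rank R$ equals $4$ in type iv and $cd+2r-6$ otherwise.
In each row of Table~\ref{tab:types} both numbers equal the entry $\dim$, so (S)
applies.

For generic $\varphi$, the image of $\varphi_*$ in $\pi_1(X\setminus\Sigma)$
defines a finite cover of $X$ through which $\varphi$ factors. This cover is
branched at most over $\infty$, so it is trivial and $\varphi_*$ is onto. By (F1)
the modular monodromy group is $\bG$. In types iii--v the surface is a pull-back
of $Y$, so its monodromy group is $\Gamma_D$. In the other types it remains to
find $-\id$, and by semicontinuity one member with a fibre $I_0^*$ suffices. In
types vi--viii the generic member has one. In types i and ii, choose $v$ such
that $\varphi$ takes a finite ordinary value at one of the four simple zeros of
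$u$, and apply \eqref{eq:key}.
\end{proof}

\begin{pro}\label{pro:max}
The set $\calA_D$ is ambi-typical. In types {\rm i--v} it contains every surface
with monodromy group $\Gamma_D$.
\end{pro}

\begin{proof}
We have to check (M). Write an arbitrary surface with group $\Gamma_D$ in the
form \eqref{eq:normal}. By \eqref{eq:key},
\begin{equation}\label{eq:poles}
\nu_t\le\tfrac6n\ord_tw\qquad\text{for all }t .
\end{equation}
In types i--v we can write $w=u^k$. This is trivial if $k=1$. If $k=2$, it holds
for a suitable $\varphi$ by (F2) and Lemma~\ref{lem:Y}. Now \eqref{eq:poles} says
that $v=\varphi u^p$ has no poles, so the surface lies in $\calA_D$.

In types vi--viii we count parameters. Let the zeros of $w$ have multiplicities
$\lambda_i$, so that $\sum\lambda_i=4$. By \eqref{eq:poles}, $\varphi$ lies in a
vector space of dimension $1+\sum\lfloor6\lambda_i/n\rfloor$. Allowing for $w$
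and for $\GL(2,\CC)$, these surfaces have at most
\[
\sum_i\bigl(1+\lfloor6\lambda_i/n\rfloor\bigr)-2
\]
moduli. As $n>6$, this is at most $\sum\lambda_i-2=2$. If $n=18$, then $\varphi$
can be non-constant only for the partitions $(3,1)$ and $(4)$, and the number is
at most $1$. So no family with group $\Gamma_D$ has larger dimension than $\calA_D$.
\end{proof}

\begin{rem}
In types i--v one may think of $u,v$ as the pull-backs of two free generators of
the ring of modular forms for $\Gamma_D$. Groups whose ring is free were studied
in \cite{BKMS}. This point of view suggested \eqref{eq:family}, but is not needed.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of the strata}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{teo:structure}]
The $\calA_D$ are ambi-typical by Proposition~\ref{pro:max}. They are distinct,
because $\Gamma_D$ determines $\bG$ and the type, and in type iv also the cusp,
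as the position of the $*$-fibre of the modular surface.

Let $\calA$ be any ambi-typical stratum, with generic member $\calE$ and group
$\Gamma$. If $\Gamma=\slz$, then $\calA=\calF'$ by semicontinuity and (M).
Otherwise we shall find a datum with $\Gamma_D=\Gamma$ and $\calE\in\calA_D$, and
then $\calA=\calA_D$ by (M). Since $\dim\calA_D<18$, this will also show that
$\calF'$ has the group $\slz$.

Suppose that $-\id\notin\Gamma$. Place the additive fibre of $Y_\Gamma$, if there
is one, at $\infty$. By Proposition~\ref{pro:without} this gives a datum of type
iii, iv or v. The surfaces $Y$ and $Y_\Gamma$ have the same $j$-invariant and no
$*$-fibre over the affine line, so they agree. Thus $\Gamma=\Gamma_D$, and
$\calE\in\calA_D$ by Proposition~\ref{pro:max}.

Suppose that $-\id\in\Gamma$, so that Proposition~\ref{pro:with} applies. If $n=3$
or $6$, then $\Gamma=\Gamma_D$ for a datum of type i or ii, and we conclude by
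Proposition~\ref{pro:max} again. If $n\in\{4,9,12,18\}$, take $\infty$, $p$ and
$k$ as in Table~\ref{tab:types}; note that $p=6/\gcd(n,6)$. Since
$\mu_t\in\{0,6\}$, formula \eqref{eq:key} shows that $p$ divides every $\nu_t$.
So $\varphi=v/u^p$ with coprime forms $u,v$, and \eqref{eq:key} then gives
\[
w=hu^k,\qquad h\text{ squarefree},\qquad\deg h+k\deg u=4,\qquad\deg u\ge1 .
\]
For $n=9,18$ we have $k=3$, so $\deg h=\deg u=1$. These are types vii and viii.
For $n=4,12$ we have $k=2$. Here $h$ is not constant, for otherwise $\calE$ would
be a pull-back of $Y$ and $-\id\notin\Gamma$ by Lemma~\ref{lem:Y}. So $\deg h=2$
and $\deg u=1$, which for $n=12$ is type vi.

It remains to exclude $n=4$. Keep $w=hu^2$ and deform $\varphi$ to
$v/u^3+\varepsilon u^2/h$. As $\deg P\le1$ and $\deg Q\le2$, the expressions
\eqref{eq:normal} remain polynomials. At a zero of $h$ which is not the zero of
$u$, formula \eqref{eq:key} gives $\mu_t=6-4=2$ for $\varepsilon\ne0$. This fibre
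of type $II$ contradicts Lemma~\ref{lem:def}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumeration of the groups and their invariants}\label{sec:groups}

\subsection{Plane graphs}
Regard $\jG^{-1}[0,1]$ as a graph on $X$ with vertex set $\jG^{-1}(0)$. By the
Riemann existence theorem, this identifies conjugacy classes of torsion free genus
zero subgroups with connected trivalent graphs on the oriented sphere, see
\cite[Section 3]{LP}. Loops and multiple edges are allowed. The faces correspond
to the cusps, and the width is the number of corners of the face. A graph with $c$
faces has $2c-4$ vertices. Groups with torsion are described in the same way: an
elliptic point of order $3$ is a univalent vertex, and one of order $2$ is the
free end of a half-edge.

\begin{pro}\label{pro:graphs}
The numbers of connected trivalent graphs on the oriented sphere with $3$, $4$ and
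$5$ faces are $2$, $6$ and $26$. Their widths are those listed under types
{\rm ii}, {\rm v} and {\rm viii} in Table~\ref{tab:list}.
\end{pro}

\begin{proof}
We proceed by induction on $c$, and denote graphs by their widths.

\emph{Graphs with loops.} Each loop bounds a face of width $1$. Delete all loops.
If a tree remains, it is the unique trivalent plane tree with $c-1\le4$ leaves.
This gives the dumbbell $(4,1,1)$, and $(9,1,1,1)$ and $(14,1,1,1,1)$.

Otherwise remove univalent vertices with their edges as long as possible, and then
smooth out the bivalent vertices. We obtain the \emph{core}, a circle or a
trivalent graph with fewer faces. The graph is recovered by attaching trees, with
loops at their leaves, to the edges of the core. A circle must carry at least two
trees, and each loop of a trivalent core at least one. Conversely, each such
arrangement gives a graph with this core, and two arrangements give the same graph
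only if they differ by a symmetry of the core.

As $c\le5$, each tree has one loop (a \emph{stalk}) or two (a \emph{fork}). It
adds $4$, respectively $9$, to the width of the face which it enters, and $1$ to
the width of the face on the other side of the edge. Table~\ref{tab:cores} lists
all arrangements. We have used that the rotations of $(2,2,2)$ and $(3,3,3,3)$
are transitive on the sides of edges, and that those of $(4,4,2,2)$ have three
orbits, distinguished by the two adjacent widths. The entry $(7,7,2,1,1)$ occurs
twice. Here the stalks lie on opposite sides of one edge, and the first stalk met
along the edge is on the left or on the right, independently of the direction of
travel.

\begin{table}[htb]
{\small
\begin{tabular}{c|l|l|l}
$c$&core&attached trees&widths\\ \hline
4&circle&two stalks&$(8,2,1,1)$, $(5,5,1,1)$\\
 &$(2,2,2)$&a stalk&$(6,3,2,1)$\\ \hline
5&circle&three stalks&$(12,3,1,1,1)$, $(9,6,1,1,1)$\\
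 &circle&a stalk and a fork&$(13,2,1,1,1)$, $(10,5,1,1,1)$\\
 &$(2,2,2)$&a fork&$(11,3,2,1,1)$\\
 &$(2,2,2)$&two stalks on one edge&$(10,4,2,1,1)$, $(7,7,2,1,1)$ twice\\
 &$(2,2,2)$&stalks on two edges&$(10,3,3,1,1)$, $(7,6,3,1,1)$, $(6,6,4,1,1)$\\
 &$(4,1,1)$&a stalk on each loop&$(12,2,2,1,1)$, $(9,5,2,1,1)$, $(6,5,5,1,1)$\\
 &$(3,3,3,3)$&a stalk&$(7,4,3,3,1)$\\
 &$(4,4,2,2)$&a stalk&$(8,5,2,2,1)$, $(8,4,3,2,1)$, $(6,5,4,2,1)$\\
 &$(6,3,2,1)$&a stalk on the loop&$(10,3,2,2,1)$, $(7,5,3,2,1)$
\end{tabular}}
\medskip
\caption{Graphs with loops, by core}\label{tab:cores}
\end{table}

\emph{Graphs without loops.} For $c=3$ there is only the theta graph $(2,2,2)$.
Let $c=4$ or $5$. The simple trivalent graphs with at most six vertices are the
non-planar $K_{3,3}$, the tetrahedron $(3,3,3,3)$ and the prism $(4,4,4,3,3)$.
The last two are $3$-connected and mirror symmetric, so each has a single
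embedding by Whitney's theorem.

Any other graph has a double edge, and this bounds a face. For otherwise the two
further edges at its ends would leave it on different sides. Each side would
contain an odd number of the at most four remaining vertices, so one side would
contain a single vertex, carrying a loop. Hence the graph arises from one with
$c-1$ faces by inserting a digon into an edge, where no other edge is a loop. The
insertion raises the two adjacent widths by $2$. The possibilities are
\begin{gather*}
(2,2,2)\to(4,4,2,2),\qquad(3,3,3,3)\to(5,5,3,3,2),\qquad(6,3,2,1)\to(8,3,3,2,2),\\
(4,4,2,2)\to(6,6,2,2,2)\text{ or }(6,4,4,2,2).
\end{gather*}
Counting trees, graphs with a core and graphs without loops, the totals are
$1+0+1$, $1+3+2$ and $1+20+5$.
\end{proof}

\begin{pro}\label{pro:data}
There are $49$ data, distributed over the types as in Table~\ref{tab:types}.
\end{pro}

\begin{proof}
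Proposition~\ref{pro:graphs} settles types ii, v, vi and viii. In each graph with
$c\le4$ the rotations are transitive on the loops, and in the theta graph they are
transitive on the faces. So there are three data of type iv, namely
$(\underline4,1,1)$, $(\underline2,2,2)$ and $(4,1,\underline1)$, where the cusp
$\infty$ is underlined.

In the remaining types, attach a loop at the elliptic point. This is a bijection
onto the trivalent graphs with a distinguished loop, where $c=3$ for $n=3,4$ and
$c=4$ for $n=9$. The surrounding face gains two corners if the order is $2$, and
one if it is $3$. The dumbbell thus gives $(2,1)$ in type i and $(3,1)$ in type
iii. The four graphs with $c=4$ and a loop give $(7,1,1)$, $(6,2,1)$, $(5,3,1)$
and $(4,3,2)$ in type vii.
\end{proof}

\subsection{Mordell--Weil torsion}

\begin{pro}\label{pro:torsion}
Let $G$ be the Mordell--Weil torsion of a generic member of $\calA_D$.
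\begin{enumerate}
\item In types {\rm iii--v} we have $G\cong\ZZ/(N/a)\times\ZZ/a$. Here $a$ is the
greatest common divisor of the widths of the finite cusps, and $N^2$ is their
product multiplied by $3$, $4$, $1$ respectively.
\item In the other types, let $\tau$ be $e_2$ plus the number of odd widths. Then
$G\cong(\ZZ/2)^2$ if $\tau=0$, and $G\cong\ZZ/2$ if $\tau=2$ or the widths are
$(12,3,1,1,1)$. Otherwise $G$ is trivial.
\end{enumerate}
\end{pro}

\begin{proof}
(1) By (F3), $G$ is also the Mordell--Weil torsion of the rational elliptic
surface $Y$. The fibres found in the proof of Lemma~\ref{lem:Y} show that the root
lattice of $Y$ has rank $8$ and discriminant $N^2$. The N\'eron--Severi lattice is
unimodular of rank $10$, so $|G|=N$ by the Shioda--Tate theorem. The local
monodromies at the finite cusps generate $\Gamma_D$. So $G\subset(\QQ/\ZZ)^2$
contains $(\ZZ/q)^2$ exactly when $q$ divides $a$.

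(2) Since $-\id\in\Gamma_D$, the group $G$ consists of the invariants of $\bG$
acting on $(\ZZ/2)^2$ through $\SL(2,\ZZ/2)=S_3$. Exactly $\tau\le5$ standard
generators act non-trivially. They act as transpositions with product $1$, so
$\tau\in\{0,2,4\}$, and the claim is clear for $\tau=0,2$.

Let $\tau=4$. Then $|G|\le2$, with equality if and only if $\bG$ is conjugate into
$\bG_0(2)$, which has widths $(2,1)$. In that case the cusps above the cusp of
width $2$ have even widths with sum $2n/3$. At most one width is even, so it
equals $2n/3$. Among our graphs with $\tau=4$ this holds only for $(12,3,1,1,1)$.
This graph has a rotation of order $3$ whose quotient is the dumbbell. So its
group lies in a group with $\tau=2$, and $G\cong\ZZ/2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{teo:structure} and Proposition~\ref{pro:data} there are $1+49=50$
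ambi-typical strata. Their dimensions and monodromy groups are given by
Proposition~\ref{pro:family}, their root lattices by \eqref{eq:fibres}, and their
Mordell--Weil torsion by Proposition~\ref{pro:torsion}. For $\calF'$ the torsion
is trivial by (F3). The result is Table~\ref{tab:list}.
\end{proof}

The numbering in Table~\ref{tab:list} is that of \cite{HL}. The column $|\ker|$
gives the order of the kernel of $\Gamma\to\bG$, and $[a]$, $[a,b]$ stand for
$\ZZ/a$, $\ZZ/a\times\ZZ/b$.

\begin{table}[p]
\centering
{\scriptsize
\begin{tabular}{|r|c|l|l|c|c|c|c|}\hline
\#&type&widths&root lattice&torsion&$\dim$&$n$&$|\ker|$\\ \hline
0&--&$(1)$&$0$&$[1]$&18&1&2\\
1&i&$(2,1)$&$8A_1$&$[2]$&10&3&2\\
2&iii&$(3,1)$&$6A_2$&$[3]$&6&4&1\\
3&ii&$(4,1,1)$&$4A_3$&$[2]$&6&6&2\\
4&ii&$(2,2,2)$&$12A_1$&$[2,2]$&6&6&2\\ \hline
5&iv&$(\underline4,1,1)$&$2A_7$&$[2]$&4&6&1\\
6&iv&$(\underline2,2,2)$&$2A_3+8A_1$&$[2,2]$&4&6&1\\
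7&iv&$(4,1,\underline1)$&$4A_3+2A_1$&$[4]$&4&6&1\\ \hline
8&vii&$(7,1,1)$&$D_4+2A_6$&$[1]$&2&9&2\\
9&vii&$(6,2,1)$&$D_4+2A_5+2A_1$&$[2]$&2&9&2\\
10&vii&$(5,3,1)$&$D_4+2A_4+2A_2$&$[1]$&2&9&2\\
11&vii&$(4,3,2)$&$D_4+2A_3+2A_2+2A_1$&$[2]$&2&9&2\\ \hline
12&vi&$(9,1,1,1)$&$2D_4+A_8$&$[1]$&2&12&2\\
13&vi&$(8,2,1,1)$&$2D_4+A_7+A_1$&$[2]$&2&12&2\\
14&vi&$(6,3,2,1)$&$2D_4+A_5+A_2+A_1$&$[2]$&2&12&2\\
15&vi&$(5,5,1,1)$&$2D_4+2A_4$&$[1]$&2&12&2\\
16&vi&$(4,4,2,2)$&$2D_4+2A_3+2A_1$&$[2,2]$&2&12&2\\
17&vi&$(3,3,3,3)$&$2D_4+4A_2$&$[1]$&2&12&2\\ \hline
18&v&$(9,1,1,1)$&$2A_8$&$[3]$&2&12&1\\
19&v&$(8,2,1,1)$&$2A_7+2A_1$&$[4]$&2&12&1\\
20&v&$(6,3,2,1)$&$2A_5+2A_2+2A_1$&$[6]$&2&12&1\\
21&v&$(5,5,1,1)$&$4A_4$&$[5]$&2&12&1\\
22&v&$(4,4,2,2)$&$4A_3+4A_1$&$[4,2]$&2&12&1\\
23&v&$(3,3,3,3)$&$8A_2$&$[3,3]$&2&12&1\\ \hline
\end{tabular}

\bigskip
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|r|l|l|c||r|l|l|c|}\hline
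\multicolumn{8}{|c|}{type viii: $\dim=1$, $n=18$, $|\ker|=2$}\\ \hline
\#&widths&root lattice&torsion&\#&widths&root lattice&torsion\\ \hline
24&$(14,1,1,1,1)$&$D_4+A_{13}$&$[1]$&37&$(8,3,3,2,2)$&$D_4+A_7+2A_2+2A_1$&$[2]$\\
25&$(13,2,1,1,1)$&$D_4+A_{12}+A_1$&$[1]$&38&$(7,7,2,1,1)$&$D_4+2A_6+A_1$&$[1]$\\
26&$(12,3,1,1,1)$&$D_4+A_{11}+A_2$&$[2]$&39&$(7,7,2,1,1)$&$D_4+2A_6+A_1$&$[1]$\\
27&$(12,2,2,1,1)$&$D_4+A_{11}+2A_1$&$[2]$&40&$(7,6,3,1,1)$&$D_4+A_6+A_5+A_2$&$[1]$\\
28&$(11,3,2,1,1)$&$D_4+A_{10}+A_2+A_1$&$[1]$&41&$(7,5,3,2,1)$&$D_4+A_6+A_4+A_2+A_1$&$[1]$\\
29&$(10,5,1,1,1)$&$D_4+A_9+A_4$&$[1]$&42&$(7,4,3,3,1)$&$D_4+A_6+A_3+2A_2$&$[1]$\\
30&$(10,4,2,1,1)$&$D_4+A_9+A_3+A_1$&$[2]$&43&$(6,6,4,1,1)$&$D_4+2A_5+A_3$&$[2]$\\
31&$(10,3,3,1,1)$&$D_4+A_9+2A_2$&$[1]$&44&$(6,6,2,2,2)$&$D_4+2A_5+3A_1$&$[2,2]$\\
32&$(10,3,2,2,1)$&$D_4+A_9+A_2+2A_1$&$[2]$&45&$(6,5,5,1,1)$&$D_4+A_5+2A_4$&$[1]$\\
33&$(9,6,1,1,1)$&$D_4+A_8+A_5$&$[1]$&46&$(6,5,4,2,1)$&$D_4+A_5+A_4+A_3+A_1$&$[2]$\\
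34&$(9,5,2,1,1)$&$D_4+A_8+A_4+A_1$&$[1]$&47&$(6,4,4,2,2)$&$D_4+A_5+2A_3+2A_1$&$[2,2]$\\
35&$(8,5,2,2,1)$&$D_4+A_7+A_4+2A_1$&$[2]$&48&$(5,5,3,3,2)$&$D_4+2A_4+2A_2+A_1$&$[1]$\\
36&$(8,4,3,2,1)$&$D_4+A_7+A_3+A_2+A_1$&$[2]$&49&$(4,4,4,3,3)$&$D_4+3A_3+2A_2$&$[2]$\\ \hline
\end{tabular}}
\medskip
\caption{The $50$ ambi-typical strata}\label{tab:list}
\end{table}

\begin{rem}
Index, widths and torsion identify the groups of the strata $1,2,3,4,7$ as
$\Gamma_1(2)$, $\Gamma_1(3)$, $\Gamma_0(4)$, $\Gamma(2)$, $\Gamma_1(4)$. The six
surfaces $Y$ of type v are those of Beauville \cite{Be}, and the strata of types v
and vi consist generically of their double covers and their twists. The graphs of
the strata $38$ and $39$ are mirror images, so these strata are complex conjugate.
The table in \cite{HL} also carries line numbers in Shimada's list and indicates,
from the literature, which groups are congruence subgroups. These annotations play
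no part in the classification, and we have not repeated them.
\end{rem}

\end{document}
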